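# Acceleration under Markovian Noise: Separating the Mixing Time from the Condition Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study smooth strongly convex minimization with a gradient oracle driven by a Markov chain with mixing time $\tau$. The noise has an additive level $\sigma$ and a relative level $\delta$. The best known complexity, due to Beznosikov et al., is $\tilde{\mathcal O}\big(\tau(1+\delta^2)\sqrt\kappa\log\frac1\varepsilon+\frac{\tau\sigma^2}{\mu^2\varepsilon}\big)$, where $\kappa=L/\mu$. We show that the product $\tau\sqrt\kappa$ can be avoided whenever $\delta<1$. For additive noise our method needs $\mathcal O(\sqrt\kappa\log\frac1\varepsilon)+\tilde{\mathcal O}(\frac{\tau\sigma^2}{\mu^2\varepsilon})$ calls, so the optimization term is that of an exact oracle. For every fixed $\delta<1$ we replace $\tau\sqrt\kappa$ by $\sqrt{\tau\kappa}$, up to a logarithm. We also give lower bounds for linear-span methods. They show that the exponent $1/2$ of $\tau$ is sharp as $\delta\to1$, and that $\tau\delta^2\sqrt\kappa$ is the correct order for all $\delta\ge1$.

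## 1 Introduction

In reinforcement learning and in random-walk methods for distributed optimization, successive stochastic gradients come from one trajectory of a Markov chain. The usual remedy for this dependence is to spend about $\tau$ oracle calls on each iteration, by batching or by discarding samples. The whole complexity is then multiplied by $\tau$. This is unavoidable for the statistical term, since $N$ calls may contain only $N/\tau$ independent samples. It is much less clear that the optimization term must pay the same price.

The main theorem of Beznosikov et al. [1, Theorem 1 and Corollary 1] gives $\mathbb E\|x-x^*\|^2\lesssim\varepsilon$ after
$$\tilde{\mathcal O}\Big(\tau\Big[(1+\delta^2)\sqrt\kappa\,\log\frac1\varepsilon+\frac{\sigma^2}{\mu^2\varepsilon}\Big]\Big)\tag{1}$$
oracle calls. They prove a matching lower bound for $\delta=1$. For $\delta=0$ their lower bound contains $\tau+\sqrt\kappa$ in place of $\tau\sqrt\kappa$, and for large $\delta$ it does not match (1) either. We close both gaps, up to one factor of $\log\kappa$, under the same assumptions.

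**Our contributions.**

⋄ **Accelerated method.** For $\delta<1$, Theorem 1 replaces the factor $\tau$ in the first term of (1) by $1+\delta\sqrt\tau(1+\ln\kappa)$, with a constant that depends on $1-\delta$. In particular, the factor disappears for additive noise.

⋄ **Lower bounds.** Theorem 2 shows that a factor $\tau^{\theta/\pi}$ is necessary for every $\theta<\arcsin\delta$ when $\delta<1$, and that $\tau\delta^2$ is necessary when $\delta\ge1$. The exponent of $\tau$ is therefore $0$ at $\delta=0$, tends to $1/2$ as $\delta\uparrow1$, and jumps to $1$ at $\delta=1$.

**Table 1.** The factor multiplying $\sqrt\kappa\log\frac1\varepsilon$. Here $\ell=1+\ln\kappa$. The lower bound in the second row is stated for $\tau\lesssim\sqrt\kappa$.

| Relative noise | Upper bound [1] | Upper bound (ours) | Lower bound (ours) |
|---|---|---|---|
| $\delta\le1/(\ell\sqrt\tau)$, including $\delta=0$ | $\tilde{\mathcal O}(\tau)$ | $1$ | $1$ (classical) |
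| fixed $\delta\in(0,1)$ | $\tilde{\mathcal O}(\tau)$ | $\ell\sqrt\tau$ | $\tau^{\theta/\pi}$ for any $\theta<\arcsin\delta$ |
| $\delta\ge1$ | $\tilde{\mathcal O}(\tau\delta^2)$ | $\tau(\delta^2+\ell)$ | $\tau\delta^2$ |

**Related works.**

⋄ **Markovian noise.** Linear dependence on $\tau$ was obtained by ergodic mirror descent [2], by discarding samples [3], and by multilevel batching [4, 1]. Even [5] has a $\tau$-free optimization term for finite chains. That term is not accelerated, each realization of the objective must be smooth and strongly convex, and the statistical term gains a factor $\kappa$. Recent papers treat high-probability bounds under the Polyak–Łojasiewicz condition [6, 7] and zero-order oracles [8]. To our knowledge, (1) has remained the best accelerated first-order bound. Its dependence on $\delta$ is the one known for independent noise [9].

⋄ **Inexact gradients.** Bounded gradient errors need not accumulate in an accelerated method [10]. For adversarial relative errors, the best known rate is of order $(\sqrt\kappa+\delta^2\kappa)\log\frac1\varepsilon$; see [11] and the account in [12]. The cost of our first inner routine has this form. Vasin and Gasnikov [12] prove an adversarial lower bound with exponent $\pi/(2(\pi-\arcsin\delta))$ in $\kappa$. We borrow their use of complex spectra, potential theory and Carathéodory's theorem. Their oracle is fixed and biased, whereas ours must be unbiased and must mix.

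⋄ **Two-level schemes.** Our outer loop is the accelerated recursion of [13], restarted as in [14]. Placing an inexact proximal solver inside such a loop goes back to [15, 16], and using an inner loop to save expensive calls is the idea of gradient sliding [17]. In our setting the expensive operation is waiting for the chain to mix.

**Notations and definitions.** We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$. Norms are Euclidean, and $\|P-P'\|_{\rm TV}=\sup_A|P(A)-P'(A)|$. Throughout,
$$\kappa=L/\mu,\qquad \ell=1+\ln\kappa,\qquad \nu=\frac{\sigma^2}{\mu^2\varepsilon}.$$

## 2 Main results

**Assumptions.** We minimize $f:\mathbb R^d\to\mathbb R$, with minimizer $x^*$ and minimum $f^*$. The $t$-th oracle call, made at a point $x$, returns $\nabla F(x,Z_t)$. Every call advances the chain by one step and is counted, even if its reply is discarded. Let $\mathcal F_t=\sigma(Z_0,\dots,Z_t)$.

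**A1.** $f$ is differentiable and $\nabla f$ is $L$-Lipschitz.

**A2.** $f$ is $\mu$-strongly convex, with $\mu>0$.

**A3.** $(Z_t)$ is a Markov chain with kernel $\mathrm Q$ and invariant law $\pi$. For some integer $\tau\ge1$ and all $k\ge0$,
$$\sup_{z,z'}\|\mathrm Q^k(z,\cdot)-\mathrm Q^k(z',\cdot)\|_{\rm TV}\le4^{-\lfloor k/\tau\rfloor}.$$

**A4.** For all $x$ and $z$, we have $\mathbb E_\pi\nabla F(x,Z)=\nabla f(x)$ and
$$\|\nabla F(x,z)-\nabla f(x)\|^2\le\omega(x)^2:=\sigma^2+\delta^2\|\nabla f(x)\|^2 .$$

These are the assumptions of [1], except that the chain need not start from $\pi$. As in the upper and lower bounds of [1], $\nabla F$ is a measurable vector field. It need not be continuous in $x$ or be a gradient.

Our gradient estimator fixes a list of points, waits, and then queries the list.

**Lemma 1.** *Assume A3 and A4. Fix integers $t\ge0$ and $T,n\ge1$, and put $j=\lceil\log_{16}n\rceil$. Let the points $p_0,\dots,p_{T-1}$ and the weights $w_i\ge0$, $\sum w_i=1$, be $\mathcal F_t$-measurable. Define*
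$$g=\sum_iw_i\nabla F(p_i,Z_{t+j\tau+i+1}),\qquad \bar G=\sum_iw_i\nabla f(p_i),$$
$$W=\sum_iw_i\,\omega(p_i),\qquad b=\mathbb E[g\mid\mathcal F_t]-\bar G .$$
*Then $\|g-\bar G\|\le W$ and $n\|b\|^2\le4W^2$. If $p_i\equiv p$, $w_i\equiv1/T$ and $T\ge2\tau$, then both $\mathbb E[\|g-\bar G\|^2\mid\mathcal F_t]$ and $n\|b\|^2$ are at most $6\tau\omega(p)^2/T$.*

*Proof.* The first bound follows from A4. Write $\xi(x,z)=\nabla F(x,z)-\nabla f(x)$. For $\mathcal F_s$-measurable $p$, A3 and A4 give
$$\|\mathbb E[\xi(p,Z_{s+k})\mid\mathcal F_s]\|\le2\cdot4^{-\lfloor k/\tau\rfloor}\omega(p).\tag{2}$$
Hence $\|b\|\le2\cdot4^{-j}\sum_iw_i4^{-\lfloor i/\tau\rfloor}\omega(p_i)$. Since $16^{-j}\le1/n$, this gives $n\|b\|^2\le4W^2$.

For a constant list we use $\sum_{k\ge0}4^{-\lfloor k/\tau\rfloor}=4\tau/3$. It gives $n\|b\|^2\le(8\tau/3T)^2\omega(p)^2\le6\tau\omega(p)^2/T$. By (2), two noise terms at lag $k$ have expected inner product at most $2\cdot4^{-\lfloor k/\tau\rfloor}\omega(p)^2$. Summing over pairs bounds the mean squared error by $16\tau\omega(p)^2/(3T)$. ∎

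### 2.1 Accelerated method

Consider first $\delta=0$. A proximal step of length $\eta$ can be computed with about $1+\sqrt{L\eta}$ calls while treating the noise as adversarial. The resulting error, of order $\eta\sigma^2$, is no larger than the variance cost of one independent sample. So the chain only has to mix once per proximal step. With $n$ steps of length $\eta\simeq1/(\mu n^2)$, all inner loops together cost about $n+\sqrt\kappa$, and all waiting costs about $\tau n\log n$.

The gradients seen by the inner loop are biased, so they cannot drive the outer momentum. We therefore query the same points a second time, after the wait.

**Algorithm 1** (Two-pass accelerated method, one stage).
*Parameters:* $n\ge1$, $\eta>0$ and a routine Step. Put $a_k=\eta(k+1)/2$ and $A_k=\eta k(k+1)/4$.
*Initialization:* $z^0=x^0$. For $k=0,\dots,n-1$:

1. Set $y^k=(A_kx^k+a_kz^k)/A_{k+1}$.
2. Run $\mathrm{Step}(y^k)$. It makes $T$ calls and returns $x^{k+1}$, points $p_0,\dots,p_{T-1}$ and weights $w_i$.
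3. Make $\tau\lceil\log_{16}n\rceil$ calls and discard the replies.
4. Query $p_0,\dots,p_{T-1}$ again, and let $g^k$ be the $w$-weighted average of the new replies.
5. Set $z^{k+1}=z^k-a_kg^k$.

We use three routines. Each receives a point $y$ and returns a point $x^+$ with a weighted list. The first two approximately minimize
$$\varphi(x)=f(x)+\frac{\|x-y\|^2}{2\lambda}.$$
They use $L'=L+1/\lambda$ and the directions $d_i=\nabla F(p_i,Z)+(p_i-y)/\lambda$, where $Z$ is the state at that call.

**S1 (accelerated).** Put
$$\lambda=16\eta,\quad A=144\lambda,\quad T=\lceil6\sqrt{AL'}+128\delta^2AL'\rceil,\quad h=\frac{4A}{T(T+1)}.$$
Let $\alpha_i=h(i+1)/2$ and $\mathcal A_i=hi(i+1)/4$, so that $\mathcal A_T=A$. From $u_0=v_0=y$, iterate
$$p_i=\frac{\mathcal A_iu_i+\alpha_iv_i}{\mathcal A_{i+1}},\qquad u_{i+1}=p_i-\frac{d_i}{L'},\qquad v_{i+1}=v_i-\alpha_id_i .$$
Return $x^+=u_T$ and $w_i=\alpha_i/A$.

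**S2 (plain).** Put
$$\gamma=1-\delta^2,\quad \lambda=32\eta/\gamma,\quad K=\lambda L',\quad T=\lceil(4K/\gamma)\ln(8K^3/\gamma)\rceil .$$
From $p_0=y$, iterate $p_{i+1}=p_i-d_i/L'$. Return the weights $w_i\propto(1-\gamma/(4K))^{T-1-i}$ and $x^+=\sum w_ip_i$.

**S3 (batch).** Query $y$ a total of $T$ times and let $\hat g$ be the average reply. Return $x^+=y-\hat g/L$, $p_i\equiv y$ and $w_i\equiv1/T$.

The list returned by a routine defines an affine minorant of $f$ with slope $\bar G$:
$$m(u)=\sum_iw_i\big[f(p_i)+\langle\nabla f(p_i),u-p_i\rangle\big].$$
Let $g$ and $b$ be as in Lemma 1, with $t$ the time at which the routine stops. Put
$$P=m(y)-f(x^+),\qquad V=\|g\|^2+n\|b\|^2 .$$
We call the routine *$(\eta,s)$-admissible* if, for every input and conditionally on the past at its start,
$$\mathbb E\big[P-\tfrac\eta2V\big]\ge-\tfrac\eta2s^2 .\tag{3}$$

**Lemma 2.** *Assume A1–A4, and let $\delta_0=1/1600$.*

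*(a) If $\delta\le\delta_0$, then S1 is $(\eta,s)$-admissible with $s^2=128\cdot144^2\sigma^2$, and $T\lesssim1+\sqrt{L\eta}+\delta^2L\eta$.*

*(b) If $\delta<1$, then S2 is $(\eta,s)$-admissible with $s^2=38\sigma^2/\gamma$.*

*(c) If $T\ge\tau(2+12\delta^2)$, then S3 is $(\eta,s)$-admissible with $\eta=1/(8L)$ and $s^2=66\tau\sigma^2/T$.*

In parts (a) and (b), neither $s$ nor $T$ depends on $\tau$. The proof is in Appendix A.1.

**Lemma 3.** *Assume A1–A4. With an $(\eta,s)$-admissible routine, Algorithm 1 satisfies*
$$\mathbb E\|x^n-x^*\|^2\le\frac2\mu\mathbb E[f(x^n)-f^*]\le\frac e\mu\Big(\frac{4\,\mathbb E\|x^0-x^*\|^2}{\eta n^2}+n\eta s^2\Big).$$

The proof is in Appendix A.2. Restarting Algorithm 1 gives our main result.

**Theorem 1.** *Assume A1–A4. Let $\|x^0-x^*\|\le R$ and $0<\varepsilon\le R^2/2$. With the parameters given in Appendix A.3, restarts of Algorithm 1 produce a point $\hat x$ with*
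$$\mathbb E\|\hat x-x^*\|^2\le\tfrac2\mu\,\mathbb E[f(\hat x)-f^*]\le\varepsilon$$
*after a deterministic number $N$ of oracle calls, bounded as follows.*

*(i) If $\delta<1$, then*
$$N\lesssim\frac1{(1-\delta)^3}\Big[\big(1+\delta\ell\sqrt\tau\big)\sqrt\kappa\,\log\frac{R^2}\varepsilon+\tau\big(\nu+\ell\min\{\nu,\kappa\}\big)\Big].$$

*(ii) For every $\delta\ge0$,*
$$N\lesssim\tau(\delta^2+\ell)\sqrt\kappa\,\log\frac{R^2}\varepsilon+\tau\nu .$$

**Corollary 1.** *If $\delta\le\min\{1/2,\,1/(\ell\sqrt\tau)\}$, and in particular if $\delta=0$, then*
$$N\lesssim\sqrt{\frac L\mu}\,\log\frac{R^2}\varepsilon+\ell\,\frac{\tau\sigma^2}{\mu^2\varepsilon}.$$
*The factor $\ell$ can be dropped when $\nu\ge\ell\kappa$.*

**Comparison.** Part (i) improves (1) by a polynomial factor. For example, take $\delta=0$, $\tau\simeq\sqrt\kappa$ and $\nu\simeq1$. Then (1) is $\tilde{\mathcal O}(\kappa)$, while Corollary 1 gives $\tilde{\mathcal O}(\sqrt\kappa)$. Part (ii) improves only the logarithmic factors in (1). Like the method of [1], ours uses the problem parameters, including $\tau$. We have not optimized the constants.

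Corollary 1 is consistent with the lower bound $\Omega((\tau+\sqrt\kappa)\log\frac1\varepsilon)$ of [1, Proposition 2]. In that example the noise cancels the gradient at $x^0$. Hence $R=\|x^0-x^*\|\le\sigma/\mu$, and so $\tau\log(R^2/\varepsilon)\le\tau\nu$.

### 2.2 Lower bounds

We work with *linear-span methods*, the model behind the deterministic lower bounds of [18, 1, 12]. Every query and the output $x^N$ must lie in $x^0$ plus the span of the replies received so far. The coefficients are arbitrary: they may be random, and may depend on the instance and on the whole trajectory. The methods of Theorem 1 belong to this class.

**Theorem 2.** *Fix $R>0$, $L\ge\mu>0$ and integers $N,\tau\ge1$. In each case below there is a quadratic instance satisfying A1–A4, with a stationary finite chain and $\|x^0-x^*\|=R$, on which every linear-span method with $N$ calls obeys the stated bound.*

*(a) If $\delta=0$ and $\sigma>0$, then*
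$$\mathbb E\|x^N-x^*\|^2\ge\frac12\Big(\frac1{R^2}+\Big(1+\frac{6N}\tau\Big)\frac{\mu^2}{\sigma^2}\Big)^{-1}.$$

*(b) Let $\sigma=0$ and $0\le\delta<1$. Fix $\vartheta\in[0,1)$, put $\theta=\arcsin(\vartheta\delta)$, and suppose $\kappa\cos\theta\ge16$. With $\bar\tau=\min\{\tau,(\kappa\cos\theta/16)^{\pi/(2(\pi-\theta))}\}$,*
$$\mathbb E\|x^N-x^*\|^2\ge\frac{R^2}2\exp\Big(-\frac1{1-\vartheta^2}\Big[1+\frac{36N}{\bar\tau^{\theta/\pi}\sqrt{\kappa\cos\theta}}\Big]\Big).$$

*(c) If $\sigma=0$, $\delta\ge1$ and $\kappa\ge4$, then*
$$\mathbb E\|x^N-x^*\|^2\ge\frac{R^2}2\exp\Big(-4-\frac{432N}{\tau\delta^2\sqrt\kappa}\Big).$$

The proof is in Appendix B. The order of the bound in (a) is known [3, 1], and we include a short proof for completeness. Part (b) with $\theta=0$ recovers the classical bound [18]. Part (c) extends the case $\delta=1$ of [1, Theorem 2]. At $\delta=\kappa$ it gives $\tau\kappa^{5/2}\log\frac1\varepsilon$, where [1, Proposition 1] gives $\tau\kappa\log\frac1\varepsilon$.

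**Corollary 2.** *Let $\kappa\ge16$. Let $\varepsilon\le cR^2$ and, if $\sigma>0$, also $\varepsilon\le c\sigma^2/\mu^2$, where $c$ is a small absolute constant. The worst-case complexity of linear-span methods has the following order.*

- *For $\delta\le1/(\ell\sqrt\tau)$, it is $\sqrt\kappa\log(R^2/\varepsilon)+\tau\nu$, up to a factor $\ell$ in the second term. It is exact up to constants when $\nu\ge\ell\kappa$.*
- *For $\delta\ge1$, it is $\tau\delta^2\sqrt\kappa\log(R^2/\varepsilon)+\tau\nu$, up to a factor $\ell$ in the first term. It is exact up to constants when $\delta^2\ge\ell$.*

*Moreover, for $\sigma=0$ and $\rho<1/2$, no bound $C(\delta)\,\tau^\rho\sqrt\kappa\,\mathrm{polylog}(\kappa\tau)\log(R^2/\varepsilon)$ can hold for all $\delta<1$.*

*Proof.* The class with parameters $(\sigma,\delta)$ contains those with $(\sigma,0)$ and $(0,\delta)$. Part (a) of Theorem 2 forces $N\ge\tau\nu/24$. Part (b) with $\vartheta=0$ and part (c) give the other terms. The upper bounds are those of Theorem 1.

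For the last claim, choose $\delta$ and $\vartheta$ so that $\theta/\pi>\rho$. Take $\tau=\lfloor\sqrt\kappa\rfloor$ and $R^2/\varepsilon$ large. Then $\bar\tau\ge c(\theta)\tau$, and (b) contradicts the proposed bound as $\kappa\to\infty$. ∎

## 3 Conclusion

Under Markovian noise, the mixing time has to multiply the accelerated term in full only when the relative noise level is at least $1$. For additive noise it enters only the statistical term.

Three questions remain open. For fixed $0<\delta<1$, we locate the exponent of $\tau$ only between $\arcsin(\delta)/\pi$ and $1/2$. We do not know whether the remaining factors $\ell$ are necessary. Finally, our lower bounds cover linear-span methods only.

## References

[1] A. Beznosikov, S. Samsonov, M. Sheshukova, A. Gasnikov, A. Naumov, E. Moulines. First order methods with Markovian noise: from acceleration to variational inequalities. NeurIPS, 2023.

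[2] J. Duchi, A. Agarwal, M. Johansson, M. Jordan. Ergodic mirror descent. SIAM J. Optim., 2012.

[3] D. Nagaraj, X. Wu, G. Bresler, P. Jain, P. Netrapalli. Least squares regression with Markovian data: fundamental limits and algorithms. NeurIPS, 2020.

[4] R. Dorfman, K. Levy. Adapting to mixing time in stochastic optimization with Markovian data. ICML, 2022.

[5] M. Even. Stochastic gradient descent under Markovian sampling schemes. ICML, 2023.

[6] A. Kar, S. Chandak, R. Singh, E. Moulines, S. Bhatnagar, N. Bambos. High-probability bounds for SGD under the Polyak–Łojasiewicz condition with Markovian noise. arXiv:2603.14514, 2026.

[7] D. Sarkar, A. Chakrabartty, V. Aggarwal. High-probability PL-SGD with Markovian noise: optimal mixing and tail dependence. arXiv:2606.26316, 2026.

[8] B. Prokhorov, S. Chebykin, A. Gasnikov, A. Beznosikov. Gradient-free approaches is a key to an efficient interaction with Markovian stochasticity. arXiv:2601.01160, 2026.

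[9] S. Vaswani, F. Bach, M. Schmidt. Fast and faster convergence of SGD for over-parameterized models and an accelerated perceptron. AISTATS, 2019.

[10] A. d'Aspremont. Smooth optimization with approximate gradient. SIAM J. Optim., 2008.

[11] A. Tyurin, Q. Pham, V. Khrulkov, I. Oseledets. LongTails: automated research in optimization. arXiv:2611.13872, 2026.

[12] A. Vasin, A. Gasnikov. Applying potential theory to lower bounds for gradient methods with a relative error oracle. arXiv:2611.38643, 2026.

[13] G. Lan. An optimal method for stochastic composite optimization. Math. Program., 2012.

[14] S. Ghadimi, G. Lan. Optimal stochastic approximation algorithms for strongly convex stochastic composite optimization, II. SIAM J. Optim., 2013.

[15] R. Monteiro, B. Svaiter. An accelerated hybrid proximal extragradient method for convex optimization and its implications to second-order methods. SIAM J. Optim., 2013.

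[16] H. Lin, J. Mairal, Z. Harchaoui. A universal catalyst for first-order optimization. NeurIPS, 2015.

[17] G. Lan. Gradient sliding for composite optimization. Math. Program., 2016.

[18] Yu. Nesterov. *Introductory Lectures on Convex Optimization.* Kluwer, 2004.

[19] T. Ransford. *Potential Theory in the Complex Plane.* Cambridge University Press, 1995.

## Appendix A. Proofs of Section 2.1

The standard facts F1–F4 are collected in Appendix C. The starting point and the number of calls are deterministic, so by A1 and A4 all iterates are bounded and all expectations below are finite.

### A.1 Proof of Lemma 2

In parts (a) and (b), let $\hat u$ be the minimizer of $\varphi$, and put $H_i=\nabla\varphi(p_i)$, $\xi_i=d_i-H_i$ and $\omega_i=\omega(p_i)$. Thus $\|\xi_i\|\le\omega_i$. In these two parts we prove (3) for every trajectory of the chain.

**Part (a).** The bound on $T$ follows from $AL'=144(1+16L\eta)$.

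Let $\rho=\|\hat u-y\|$. We have $\nabla f(\hat u)=(y-\hat u)/\lambda$ and
$$H_i=\big(\nabla f(p_i)-\nabla f(\hat u)\big)+(p_i-\hat u)/\lambda .$$
By convexity the two summands have a nonnegative inner product, so $\|\nabla f(p_i)-\nabla f(\hat u)\|\le\|H_i\|$. Hence
$$\omega_i^2\le\bar\sigma^2+2\delta^2\|H_i\|^2,\qquad\text{where }\ \bar\sigma^2=\sigma^2+2\delta^2\rho^2/\lambda^2.\tag{4}$$

*Step 1: a potential bound.* Let $t_i(u)=\varphi(p_i)+\langle H_i,u-p_i\rangle$ and
$$\Theta_i=\mathcal A_i\varphi(u_i)-\sum_{j<i}\alpha_jt_j(\hat u)+\tfrac12\|v_i-\hat u\|^2 .$$
Then $\Theta_0=\rho^2/2$. Since $\varphi(u_i)\ge\varphi(\hat u)\ge t_j(\hat u)$, we also have $\Theta_i\ge\frac12\|v_i-\hat u\|^2$. By F1 and F2,
$$\Theta_{i+1}\le\Theta_i+\mathcal A_{i+1}\frac{\omega_i^2-\|H_i\|^2}{2L'}+\frac{\alpha_i^2}2\|d_i\|^2+\alpha_i\omega_i\|v_i-\hat u\| .$$
The last term is at most $\frac T2\alpha_i^2\omega_i^2+\Theta_i/T$. Also $\|d_i\|^2\le2\|H_i\|^2+2\omega_i^2$ and $\alpha_i^2\le h\mathcal A_{i+1}$. Adding $\frac T2\alpha_i^2\omega_i^2$ to both sides gives
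$$\Theta_{i+1}+\frac T2\alpha_i^2\omega_i^2\le\Big(1+\frac1T\Big)\Theta_i+\frac{\mathcal A_{i+1}}2\Big[\frac{\omega_i^2-\|H_i\|^2}{L'}+2h\|H_i\|^2+4Th\,\omega_i^2\Big].$$
By (4), the bracket is at most
$$-\Big(\frac{1-2\delta^2}{L'}-2h-8Th\delta^2\Big)\|H_i\|^2+\Big(\frac1{L'}+4Th\Big)\bar\sigma^2 .$$
The choice of $T$ gives $h\le1/(9L')$ and $8Th\delta^2\le1/(4L')$, so the first term is nonpositive. Since $AL'\ge144$ and $\delta\le\delta_0$, we have $T\le AL'$. Together with $Th\le4A/T$, this bounds the second term by $17A\bar\sigma^2/T$. Unrolling the recursion, with $(1+1/T)^T\le3$, yields
$$\Theta_T+\frac T2\sum_i\alpha_i^2\omega_i^2\le\frac{D^2}2,\qquad D^2:=3\rho^2+51A^2\bar\sigma^2 .\tag{5}$$
Since $102\cdot144^2\delta_0^2\le1$,
$$3\rho^2\le D^2\le4\rho^2+51A^2\sigma^2.\tag{6}$$

*Step 2: the model approximates the proximal step.* From (5) and the Cauchy–Schwarz inequality,
$$\|v_T-\hat u\|\le D,\qquad AW=\sum_i\alpha_i\omega_i\le D.$$
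Expanding the quadratic part of $\varphi$ gives
$$\sum_iw_it_i(\hat u)=m(\hat u)+\frac{\rho^2}{2\lambda}-\sum_iw_i\frac{\|p_i-\hat u\|^2}{2\lambda}.$$
Therefore (5) implies
$$\Big[\varphi(x^+)-m(\hat u)-\frac{\rho^2}{2\lambda}\Big]+\sum_iw_i\frac{\|p_i-\hat u\|^2}{2\lambda}\le\frac{D^2}{288\lambda}.$$
The bracket is nonnegative, because $\varphi(x^+)\ge\varphi(\hat u)$ and $m\le f$. So, with $\bar p=\sum w_ip_i$,
$$\|\bar p-\hat u\|\le\frac D{12},\qquad f(x^+)\le m(\hat u)+\frac{\rho^2}{2\lambda}+\frac{D^2}{288\lambda}.\tag{7}$$

Let $\bar H=\sum w_iH_i=\bar G+(\bar p-y)/\lambda$. From $A\bar H=y-v_T-\sum\alpha_i\xi_i$ we get $A\|\bar H\|\le\rho+2D\le3D$. Consequently,
$$\|\lambda\bar G-(y-\hat u)\|=\|\lambda\bar H+\hat u-\bar p\|\le\frac D{48}+\frac D{12}\le\frac D9 .\tag{8}$$

*Step 3: admissibility.* We have $m(y)=m(\hat u)+\langle\bar G,y-\hat u\rangle$. By (7), (8) and then (6),
$$\lambda P\ge\frac{\rho^2}2-\frac{\rho D}9-\frac{D^2}{288}\ge\frac{\rho^2}4-\frac{D^2}{60}\ge\frac{D^2}{32}-4A^2\sigma^2 .$$
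By Lemma 1, (6) and (8),
$$\lambda\|g\|\le\rho+\frac D9+\frac D{144}\le\frac34D,\qquad \lambda^2n\|b\|^2\le\frac{4D^2}{144^2}.$$
Hence $\lambda^2V\le D^2$, and $P\ge\frac\lambda{32}(V-128\cdot144^2\sigma^2)$. This is (3), since $\eta=\lambda/16$.

**Part (b).** Put $\Delta_i=\varphi(p_i)-\varphi(\hat u)$ and $q=1-\gamma/(4K)$. Define
$$S=\sum_iw_i\|\nabla f(p_i)\|^2,\qquad U=\sum_iw_i\frac{\|p_i-y\|^2}{\lambda^2},\qquad E=\sum_iw_i\|H_i\|^2\le2(S+U).$$
Strong convexity of $\varphi$ gives $\|H_i\|^2\ge2\Delta_i/\lambda$. With F2, this yields
$$\Delta_{i+1}\le q\Delta_i-\frac{(1-\gamma/4)\|H_i\|^2-\omega_i^2}{2L'}.$$
Multiply by $q^{T-1-i}$ and sum over $i$. Using $\Delta_T\ge0$, $\sum_iq^{T-1-i}\ge1$ and $\Delta_0\le\lambda\|\nabla f(y)\|^2/2$, we obtain
$$(1-\gamma/4)E\le\sigma^2+\delta^2S+Kq^T\|\nabla f(y)\|^2 .$$
For every $i$ we have $\|\nabla f(y)\|\le\|\nabla f(p_i)\|+L\|p_i-y\|$. Since $K=1+\lambda L$, it follows that $\|\nabla f(y)\|^2\le2K^2(S+U)$. The choice of $T$ gives $2K^3q^T\le\gamma/4$. Therefore
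$$E\le\sigma^2+\delta^2S+\tfrac{3\gamma}4(S+U).$$

By Jensen's inequality and the expansion of $\|H_i\|^2$,
$$P\ge\sum_iw_i\langle\nabla f(p_i),y-p_i\rangle=\frac\lambda2(S+U-E)\ge\frac\lambda2\Big(\frac\gamma4S-\sigma^2\Big).$$
We have $\|\bar G\|^2\le S$ and $W^2\le\sigma^2+S$, so Lemma 1 gives $V\le2\|\bar G\|^2+6W^2\le8S+6\sigma^2$. Hence $P\ge\frac{\lambda\gamma}{64}(V-38\sigma^2/\gamma)$. This is (3), since $\eta=\lambda\gamma/32$.

**Part (c).** Let $v=6\tau/T$, so that $v\delta^2\le1/2$, and let $G=\nabla f(y)$. Here $P=f(y)-f(x^+)$. By F2 and Lemma 1, applied to $\hat g$ with $n=1$,
$$\mathbb EP\ge\frac{\|G\|^2-v\,\omega(y)^2}{2L}\ge\frac{\|G\|^2}{4L}-\frac{v\sigma^2}{2L}.$$
Lemma 1 applied to $g$ gives $\mathbb EV\le2\|G\|^2+3v\,\omega(y)^2\le4\|G\|^2+3v\sigma^2$. Thus $\mathbb EP\ge(\mathbb EV-11v\sigma^2)/(16L)$, which is (3). ∎

### A.2 Proof of Lemma 3

Let $\Psi_k=A_k(f(x^k)-f^*)+\frac12\|z^k-x^*\|^2$, and index $P,V,\bar G,b$ by the iteration. Apply F1 with $u=x^*$ and use $m(x^*)\le f^*$:
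$$\Psi_{k+1}\le\Psi_k-A_{k+1}P_k+\frac{a_k^2}2\|g^k\|^2-a_k\langle g^k-\bar G_k,z^k-x^*\rangle .$$
Both $z^k$ and $\bar G_k$ are determined when Step stops. Under the expectation we may therefore replace $g^k-\bar G_k$ by $b_k$ in the last term. Moreover,
$$-a_k\langle b_k,z^k-x^*\rangle\le\frac n2a_k^2\|b_k\|^2+\frac{\Psi_k}n .$$
Since $a_k^2\le\eta A_{k+1}$, condition (3) gives
$$\mathbb E\Psi_{k+1}\le\Big(1+\frac1n\Big)\mathbb E\Psi_k-A_{k+1}\mathbb E\Big[P_k-\frac\eta2V_k\Big]\le\Big(1+\frac1n\Big)\mathbb E\Psi_k+\frac{A_n\eta s^2}2 .$$
Hence $\mathbb E\Psi_n\le\frac e2\big(\mathbb E\|x^0-x^*\|^2+nA_n\eta s^2\big)$. Divide by $\mu A_n/2$, and use $A_n\ge\eta n^2/4$ and A2. ∎

### A.3 Proof of Theorem 1

Suppose a stage starts from a point with mean squared error at most $r^2$, and put $\nu_r=\sigma^2/(\mu^2r^2)$. We describe two types of stage. Each makes the bound of Lemma 3 at most $r^2/2$. A stage costs $n(2T+\tau\lceil\log_{16}n\rceil)$ calls.

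**Type I**, for $\delta<1$ and $\nu_r\le\kappa$. Use S1 if $\delta\le\delta_0$, and S2 otherwise. In both cases $s^2\lesssim\sigma^2/\gamma$, where $\gamma=1-\delta^2$. Choose
$$n=\max\Big\{1,\ \big\lceil\delta\sqrt{\kappa/\tau}\,\big\rceil,\ \Big\lceil\frac{600s^2}{\mu^2r^2}\Big\rceil\Big\},\qquad\eta=\frac{48}{\mu n^2}.$$
Lemma 3 gives the bound $(e/12+48e/600)r^2\le r^2/2$.

We have $n-1\lesssim\delta\sqrt{\kappa/\tau}+\nu_r/\gamma$ and $\ln(2n)\lesssim\ell/\gamma$. No calls are discarded when $n=1$. So the number of discarded calls is
$$\lesssim(n-1)\tau\ln(2n)\lesssim\gamma^{-2}\ell\big(\delta\sqrt{\tau\kappa}+\tau\nu_r\big).$$
For S1, Lemma 2(a) gives
$$nT\lesssim n+\sqrt\kappa+\delta^2\kappa/n\lesssim\sqrt\kappa+\delta\sqrt{\tau\kappa}+\nu_r .$$
For S2, we have $K=1+1536\kappa/(\gamma n^2)$ and $\ln(8K^3/\gamma)\lesssim\ell/\gamma$. Since $\delta>\delta_0$,
$$nT\lesssim\frac\ell\gamma\Big(\frac n\gamma+\frac\kappa{\gamma^2n}\Big)\lesssim\gamma^{-3}\ell\big(\delta\sqrt{\tau\kappa}+\nu_r\big).$$
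In both cases the stage costs
$$\lesssim\gamma^{-3}\big[(1+\delta\ell\sqrt\tau)\sqrt\kappa+\tau\ell\nu_r\big].\tag{9}$$

**Type II**, for any $\delta$. Use S3 with
$$\eta=\frac1{8L},\qquad n=\lceil20\sqrt\kappa\rceil,\qquad T=\big\lceil\tau\big(2+12\delta^2+2000\nu_r/\sqrt\kappa\big)\big\rceil .$$
The two terms in Lemma 3 are at most $\frac{32e}{400}r^2$ and $\frac{21\cdot66\,e}{8\cdot2000}r^2$. Each is at most $r^2/4$. The stage costs
$$\lesssim\tau(\delta^2+\ell)\sqrt\kappa+\tau\nu_r.\tag{10}$$

**Summation.** Run $\lceil\log_2(R^2/\varepsilon)\rceil$ stages, with $r^2=R^2,R^2/2,\dots$. Each stage starts from the previous output, and the last output has the required accuracy. The values $\nu_r$ double from stage to stage and never exceed $\nu$. Hence they sum to at most $2\nu$, and those with $\nu_r\le\kappa$ sum to at most $2\min\{\nu,\kappa\}$.

For (ii), use Type II throughout and sum (10).

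For (i), use Type I while $\nu_r\le\kappa$, and Type II afterwards. When $\nu_r>\kappa$ and $\delta<1$, the bound (10) is $\lesssim\tau\nu_r$, because $\ell\sqrt\kappa\lesssim\kappa$. Summing (9) and (10), and using $\gamma\ge1-\delta$, proves (i). ∎

## Appendix B. Lower bounds proofs

### B.1 The chain and the reachable points

The states are the triples $z=(j,\varsigma,c)\in\{1,\dots,2N^2\}\times\{\pm1\}\times\{1,2\}$, and $\pi$ is uniform. We call $j$ the *label*. At each step the state is redrawn from $\pi$ with probability $1-4^{-1/\tau}\le1.5/\tau$, and is kept otherwise. The supremum in A3 equals $4^{-k/\tau}$, so A3 holds.

The redraws split the $N$ calls into $n$ *epochs*, with states $(j_r,\varsigma_r,c_r)$ for $r=1,\dots,n$. Let $\mathcal E$ be the event that $n\le1+6N/\tau$ and the labels $j_r$ are distinct. The first condition fails with probability at most $1/4$, by Markov's inequality. So does the second, by a union bound. Thus $\mathbb P(\mathcal E)\ge1/2$, and it suffices to prove twice the claimed bound on each trajectory in $\mathcal E$.

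We take $x^*=0$ and $f(x)=\frac12\langle x,\mathbf Ax\rangle$, with the spectrum of $\mathbf A$ in $[\mu,L]$. In parts (b) and (c) the oracle is
$$\nabla F(x,z)=M_zx,\qquad M_z=D_z\mathbf A,\qquad \mathbb E_\pi D_Z=I,\qquad\|D_z-I\|\le\delta .$$
Such an oracle satisfies A4 with $\sigma=0$. Write $M_r$ for the matrix used in epoch $r$. Induction on the calls shows that, for some real coefficients $\mathsf c_k$,
$$x^N=\sum_{k_1+\dots+k_n\le N}\mathsf c_k\,M_n^{k_n}\cdots M_1^{k_1}x^0,\qquad\mathsf c_0=1.\tag{11}$$
Our estimates hold for every choice of these coefficients.

### B.2 Proof of Theorem 2(a)

Take orthonormal vectors $e_0,\dots,e_{2N^2}$. Let $\mathbf A=\mu I$, $x^0=Re_0$ and $\nabla F(x,z)=\mu x+\sigma\varsigma e_j$. By induction, all replies lie in the span of the vectors $x^0+(\sigma/\mu)\varsigma_re_{j_r}$. On $\mathcal E$ there are therefore numbers $\mathsf c_r$ with
$$\|x^N\|^2=R^2\Big(1+\sum_r\mathsf c_r\Big)^2+\frac{\sigma^2}{\mu^2}\sum_r\mathsf c_r^2 .$$
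Applying the Cauchy–Schwarz inequality to $1=(1+\sum\mathsf c_r)-\sum\mathsf c_r$ gives $1\le\|x^N\|^2(R^{-2}+n\mu^2/\sigma^2)$. ∎

### B.3 Proof of Theorem 2(b)

*Step 1: an analytic curve.* Put
$$\beta=\frac{2\theta}\pi,\qquad a=\frac1{\bar\tau},\qquad \zeta_0=\frac{2a^{\beta/2}}{\sqrt{\kappa\cos\theta}}.$$
The definition of $\bar\tau$ gives $\zeta_0\le a/2\le1/2$. For $\operatorname{Re}\zeta\ge0$, using the principal power, define
$$\psi(\zeta)=\frac{\zeta^2}{(1-\zeta^2)(1+\zeta/a)^\beta},\qquad w(\zeta)=\mu\Big(1-\frac{\psi(\zeta)}{\psi(\zeta_0)}\Big).$$
The function $w$ vanishes at $\zeta_0$, is bounded near infinity, and has a single simple pole, at $\zeta=1$. Also $\psi(\zeta_0)\ge\zeta_0^2/2$.

For real $y$ we have $-\psi(\mathrm iy)=\frac{y^2}{1+y^2}(1+\mathrm iy/a)^{-\beta}$. Its modulus is at most $a^\beta|y|^{2-\beta}/(1+y^2)\le a^\beta$. Its argument is at most $\beta\arctan(|y|/a)$ in absolute value. Adding a positive number cannot increase that angle. So $\chi=\arg w(\mathrm iy)$ satisfies
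$$|\chi|\le\theta\min\{1,|y|/a\},\qquad \mu\le|w(\mathrm iy)|\le\mu\big(1+\tfrac12\kappa\cos\theta\big).$$
Hence $\lambda(y):=|w(\mathrm iy)|/\cos\chi$ lies in $[\mu,L]$. Since $|e^{\mathrm i\chi}\cos\chi-1|=|\sin\chi|$ and $\theta\le\pi\delta/2$, we can write
$$w(\mathrm iy)=\lambda(y)\big(1+\delta u(y)\big),\qquad|u(y)|\le\min\Big\{\vartheta,\frac{\pi|y|}{2a}\Big\}.\tag{12}$$
If $\delta=0$, we take $u=0$.

Let $\varpi(dy)=\zeta_0\,dy/(\pi(\zeta_0^2+y^2))$. Then
$$\int|u|^2d\varpi\le\frac{\zeta_0}\pi\int_{\mathbb R}\min\Big\{\frac1{y^2},\frac{\pi^2}{4a^2}\Big\}dy=\frac{2\zeta_0}a.\tag{13}$$

*Step 2: the instance.* By F3, choose nodes $\lambda_1,\dots,\lambda_J\in[\mu,L]$ and weights $\varrho_i$ that reproduce the moments of $\lambda(y)$ under $\varpi$ up to order $2N$.

Let $\mathcal H$ be the space of real polynomials in $t_1,\dots,t_{2N^2}$ of degree at most $N$ in each variable, with the monomials as an orthonormal basis. Let $U_j$ be multiplication by $t_j$, except that monomials containing $t_j^N$ are sent to $0$. Then $\|U_j\|\le1$. On $\mathbb R^J\otimes\mathcal H$, set
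$$\mathbf A=\operatorname{diag}(\lambda_i)\otimes I,\qquad D_z=I\otimes(I+\delta\varsigma U_j),\qquad x^0=R(\sqrt{\varrho_i})_i\otimes1 .$$
The requirements of Section B.1 hold, since $\varsigma$ has mean zero.

*Step 3: the estimate.* Fix a trajectory in $\mathcal E$. Let $\Phi(\lambda)$ be the squared norm in $\mathcal H$ of
$$\sum_k\mathsf c_k\prod_r\big[\lambda(1+\delta\varsigma_rt_{j_r})\big]^{k_r}.\tag{14}$$
The total degree is at most $N$, so no truncation occurs in (11). Since $\Phi$ is a polynomial of degree at most $2N$,
$$\|x^N\|^2=R^2\sum_i\varrho_i\Phi(\lambda_i)=R^2\int\Phi(\lambda(y))\,\varpi(dy).$$

Let $p(w)=\sum_k\mathsf c_kw^{k_1+\dots+k_n}$. Then $p(0)=1$ and $\deg p\le N$. The labels are distinct, so we may substitute $t_{j_r}=\varsigma_ru$ in (14). For complex $|u|<1$, the Cauchy–Schwarz inequality then gives
$$|p(\lambda(1+\delta u))|^2\le\Phi(\lambda)\,(1-|u|^2)^{-n}.\tag{15}$$

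The function $h(\zeta)=p(w(\zeta))\big(\frac{1-\zeta}{1+\zeta}\big)^N$ is holomorphic and bounded in the right half-plane, and continuous up to the imaginary axis. It satisfies $|h(\mathrm iy)|=|p(w(\mathrm iy))|$ and $|h(\zeta_0)|\ge e^{-3\zeta_0N}$. Apply F4 and then (12), (13) and (15), using $-\ln(1-|u|^2)\le|u|^2/(1-\vartheta^2)$. This gives
$$-6\zeta_0N\le\int\ln\Phi(\lambda(y))\,\varpi(dy)+\frac{2n\zeta_0}{a(1-\vartheta^2)}.$$
On $\mathcal E$ we have $n\le1+6aN$, so $2n\zeta_0/a\le1+12\zeta_0N$. By Jensen's inequality,
$$\|x^N\|^2\ge R^2\exp\Big(-\frac{1+18\zeta_0N}{1-\vartheta^2}\Big).$$
Substituting the value of $\zeta_0$ finishes the proof. ∎

### B.4 Proof of Theorem 2(c)

We combine the alternating coordinate mask of [1] with an oblique projection. The mask limits each epoch to one useful call. The projection adds noise that further calls in the same epoch cannot cancel.

*Step 1: the instance.* Put $\bar a=(L+\mu)/2$, $\bar b=(L-\mu)/2$ and
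$$A(t)=\begin{pmatrix}\bar a&-\bar bt\\-\bar bt&\bar a\end{pmatrix},\qquad v=\frac1{\sqrt2}\binom11,\qquad q=\frac{\sqrt\kappa-1}{\sqrt\kappa+1}.$$
For $t\in[-1,1]$, the spectrum of $A(t)$ lies in $[\mu,L]$. At $t=(q+q^{-1})/2=\bar a/\bar b$, we have $A(t)v=0$.

Let $\varpi$ be the Poisson measure on the unit circle for the point $q$. Then
$$\int|\zeta-1|^2d\varpi=2(1-q)\le4/\sqrt\kappa .$$
By F3, choose nodes $t_1,\dots,t_J\in[-1,1]$ and weights $\varrho_i$ that reproduce the moments of $\operatorname{Re}\zeta$ under $\varpi$ up to order $2N$.

We work in $(\mathbb R^J\otimes\mathbb R^2)\otimes\mathcal H$, where $\mathcal H=(\mathbb R^2)^{\otimes2N^2}$. Each factor of $\mathcal H$ has an orthonormal basis $e_0,e_1$, and $\mathbf e=e_0\otimes\dots\otimes e_0$. If $\delta\ge3$, put $\Delta=\delta/3$, and let $X_j$ act on the $j$-th factor by
$$e_0\mapsto\Delta e_1,\qquad e_1\mapsto e_0/\Delta .$$
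Then $X_j^2=I$ and $\|X_j\|=\Delta$. If $1\le\delta<3$, put $X_j=0$.

Let $\Pi_1,\Pi_2$ be the coordinate projections of $\mathbb R^2$. Set
$$\mathbf A=\Big(\bigoplus_iA(t_i)\Big)\otimes I,\qquad D_z=I\otimes2\Pi_c\otimes(I+\varsigma X_j),\qquad x^0=R(\sqrt{\varrho_i})_i\otimes v\otimes\mathbf e .$$
Then $\mathbb E_\pi D_Z=I$ and $\|D_z-I\|\le1+2\|X_j\|\le\delta$.

*Step 2: reduction to a multilinear expression.* We have $(\Pi_cA(t))^2=\bar a\,\Pi_cA(t)$ for every $t$, and $(I+\varsigma X_j)^2$ is a multiple of $I+\varsigma X_j$. Thus $M_z^2$ is a scalar multiple of $M_z$. So in (11) we may assume that every $k_r\in\{0,1\}$, still with $\mathsf c_0=1$.

Index the coefficients by subsets $S\subset\{1,\dots,n\}$. Let $B_S(t)$ be the product of the matrices $2\Pi_{c_r}A(t)$ over $r\in S$, in the order of (11). Define
$$Y(t)=\sum_S\mathsf c_S\,B_S(t)v\otimes\prod_{r\in S}(I+\varsigma_rX_{j_r})\,\mathbf e,\qquad\Phi(t)=\|Y(t)\|^2 .$$
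Since $\Phi$ is a polynomial of degree at most $2N$, we have $\|x^N\|^2=R^2\int\Phi(\operatorname{Re}\zeta)\,d\varpi$.

*Step 3: the estimate.* Fix a trajectory in $\mathcal E$, and first let $\delta\ge3$. For $|\zeta|=1$, apply the following product functional to $Y(\operatorname{Re}\zeta)$:

- on $\mathbb R^2$, the functional $v^\top$;
- on the factor $j_r$ of $\mathcal H$, the functional $e_0\mapsto1$, $e_1\mapsto\varsigma_r(\zeta-1)/\Delta$;
- on all other factors, the functional $e_0\mapsto1$, $e_1\mapsto0$.

It is well defined because the labels are distinct. Its squared norm is $(1+|\zeta-1|^2/\Delta^2)^n$, and on the factor $j_r$ it sends $e_0+\varsigma_r\Delta e_1$ to $\zeta$. The value obtained is
$$h(\zeta)=\sum_S\mathsf c_S\,\zeta^{|S|}\,v^\top B_S\Big(\frac{\zeta+\zeta^{-1}}2\Big)v .$$
This is a polynomial in $\zeta$. At $\zeta=q$ every term with $S\ne\emptyset$ vanishes, so $h(q)=1$. By F4,
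$$0\le\int\ln|h|^2d\varpi\le\int\ln\Phi\,d\varpi+\frac n{\Delta^2}\int|\zeta-1|^2d\varpi\le\int\ln\Phi\,d\varpi+\frac{36n}{\delta^2\sqrt\kappa}.$$

Now let $1\le\delta<3$. Here we use the polynomial
$$h(\zeta)=\zeta^n\sum_S\mathsf c_S\,v^\top B_S\Big(\frac{\zeta+\zeta^{-1}}2\Big)v .$$
It satisfies $h(q)=q^n$, and $|h(\zeta)|^2\le\Phi(\operatorname{Re}\zeta)$ on the circle. Since $\kappa\ge4$, F4 gives $\int\ln\Phi\,d\varpi\ge2n\ln q\ge-8n/\sqrt\kappa$.

In both cases,
$$\int\ln\Phi\,d\varpi\ge-n\min\Big\{4,\frac{72}{\delta^2\sqrt\kappa}\Big\}\ge-4-\frac{432N}{\tau\delta^2\sqrt\kappa}.$$
Jensen's inequality completes the proof. ∎

## Appendix C. Basic facts

**F1.** Let $m$ be an affine minorant of a function $\varphi$, with slope $G$. Let $A\ge0$, $a>0$, $y=(Ax+az)/(A+a)$ and $z^+=z-ag$. Then for all $x^+$ and $u$,
$$\begin{aligned}&(A+a)\varphi(x^+)-A\varphi(x)-a\,m(u)+\tfrac12\|z^+-u\|^2-\tfrac12\|z-u\|^2\\&\qquad\le-(A+a)\big(m(y)-\varphi(x^+)\big)+\tfrac{a^2}2\|g\|^2-a\langle g-G,z-u\rangle .\end{aligned}$$
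Indeed, $(A+a)m(y)=Am(x)+am(z)\le A\varphi(x)+am(u)+a\langle G,z-u\rangle$, and it remains to expand $\|z^+-u\|^2$.

**F2.** If $\varphi$ is $L'$-smooth, then for all $p$ and $d$,
$$\varphi(p-d/L')\le\varphi(p)-\frac{\|\nabla\varphi(p)\|^2-\|d-\nabla\varphi(p)\|^2}{2L'} .$$
This is the quadratic upper bound [18, Lemma 1.2.3] after completing the square.

**F3.** For every probability measure on a compact interval and every integer $k$, some finitely supported probability measure on that interval has the same moments up to order $k$. This is Carathéodory's theorem applied to the curve $(t,\dots,t^k)$.

**F4.** Let $h\not\equiv0$ be bounded and holomorphic in the unit disc or the right half-plane, and continuous up to the finite boundary. Let $\varpi$ be the Poisson measure for an interior point $\zeta_0$. Then $\ln|h(\zeta_0)|\le\int\ln|h|\,d\varpi$. This is the Poisson inequality for the subharmonic function $\ln|h|$; see [19].
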